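# A Halo-Independent Ceiling on the Primordial Black Hole–Neutron Star Merger Rate in General Relativity and Modified Gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

Published merger rates of primordial black hole–neutron star (PBH-NS) binaries range from negligible to the full rate measured by LIGO-Virgo-KAGRA (LVK), and each rests on a chosen halo model. We derive an upper bound that holds for every density profile. If one species is in isotropic equilibrium in a spherical host and the density of the other decreases outward, the gravitational-wave capture rate obeys $\Gamma\le 40\,(Gm_{\rm eff}/c)(V/c)^{3/7}\,\Sigma$. Here $\Sigma$ is the central column density of NSs, $V$ is the largest circular speed generated by the PBHs, and $m_{\rm eff}$ depends only on the two masses. The bound applies in general relativity, Hu-Sawicki $f(R)$ gravity and nDGP gravity. It extends to nonspherical hosts, and an isothermal halo attains it within a factor of 5.3. A second bound, with an optimal constant, requires neither symmetry nor equilibrium. For $5\,M_\odot$ PBHs and exponential galaxies of the observed sizes, no halo mass function gives more than about $2\times10^{-3}\,{\rm Gpc^{-3}\,yr^{-1}}$. Generous allowances for dense spheroids, nuclei and globular clusters raise the ceiling to $0.9\,{\rm Gpc^{-3}\,yr^{-1}}$, against a measured $6.7$–$32.8\,{\rm Gpc^{-3}\,yr^{-1}}$. The reported agreement of modified gravity with LVK for $f_{\rm PBH}\gtrsim0.1$ is incompatible with these bounds.

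## 1. Introduction

Gravitational waves (GWs) have made the merger rates of compact binaries measurable. The first black hole–neutron star (BH-NS) mergers were reported by Abbott et al. (2021). The GWTC-5.0 catalog now places their local rate at $6.7$–$32.8\,{\rm Gpc^{-3}\,yr^{-1}}$ with 90% credibility (Abac et al. 2026).

The black holes in these events could be primordial (Zel'dovich & Novikov 1967; Hawking 1971), making up a fraction $f_{\rm PBH}$ of the dark matter. A PBH and a NS are born separately, so they must pair dynamically. The simplest route is capture by GW emission in a close encounter (Quinlan & Shapiro 1989; Mouri & Taniguchi 2002).

Sasaki et al. (2022) computed this rate for Navarro-Frenk-White (NFW) halos and found it far below the observed one. They treated spikes and mass segregation through separate estimates. Later work considered ellipsoidal collapse and dark matter spikes (Fakhry et al. 2022, 2023). Captures of NSs by stellar black holes have been computed for particular models of clusters and nuclei (O'Leary et al. 2009; Tsang 2013; Hoang et al. 2020). Other pairing mechanisms include three-body encounters (Kritos et al. 2021) and friction in a particle minihalo around the PBH (Esser 2025).

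Modified gravity (MG) adds further freedom, because it changes the abundance and structure of halos. Fakhry, Shiravand & Farhang (2024, hereafter F24) studied Hu-Sawicki $f(R)$ gravity and the normal branch of Dvali-Gabadadze-Porrati (nDGP) gravity. They found rates above those of general relativity (GR), reaching the LVK range for $f_{\rm PBH}\gtrsim0.1$. Fakhry et al. (2024b) extended the analysis to spikes. Since all these calculations fix a density profile, none shows how high the rate could be in some other halo.

In this work we answer that question. Packing more PBHs around the NSs also raises their speeds, and fast encounters rarely end in capture. We show that the two effects nearly cancel for every equilibrium profile. Our tools are classical: the Abel relation of Eddington (1916), the level-set method of Talenti (1976), and the ground-state form of Hardy's inequality (Davies 1989). Eddington's method has been applied to velocity-dependent rates in specified halos (e.g., Ferrer & Hunter 2013). To our knowledge, the halo inequality (12) and the rate bounds (21), (22) and (24) are new.

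Section 2 establishes the properties of the MG models that we need. Section 3 derives inequalities for equilibrium halos, and Section 4 turns them into bounds on the merger rate. Section 5 compares the bounds with observations and earlier results, and Section 6 concludes.

## 2. Modified Gravity Models

Let $\nabla\Psi$ be the acceleration of a given species, and let $M_S$ be the PBH mass inside a closed surface $S$. The only property of gravity on the scale of the host that we use is

$$-\oint_S\nabla\Psi\cdot d\mathbf A\ \ge\ 4\pi GM_S .\tag{1}$$

In GR this follows from Gauss's law, since other matter only adds to the flux. Throughout, hosts are nonrelativistic, and we neglect the mean cosmic density and the cosmological constant inside them.

### 2.1. Hu-Sawicki $f(R)$ Model

This model adds to the Ricci scalar a function $f(R)$ with $f_{RR}>0$ (Hu & Sawicki 2007). The cases studied by F24 have $|f_R|\le10^{-4}$. With $\Psi_{\rm N}$ the Newtonian term, unscreened matter obeys

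$$\Psi=\Psi_{\rm N}+\frac{c^2}{2}f_R,\qquad \nabla^2f_R=\frac13\left[\delta R(f_R)-\frac{8\pi G}{c^2}\delta\rho\right].\tag{2}$$

Stationary black holes carry no scalar charge (Sotiriou & Faraoni 2012). A NS of compactness $\mathcal C\ge0.1$ couples only through a thin shell (Khoury & Weltman 2004; Zhang et al. 2017). Its charge per unit mass is $\alpha=\sqrt3\,|f_R|/2\mathcal C<10^{-3}$, in units where unscreened matter has $1/\sqrt3$. Both species therefore move in $\Psi_{\rm N}$ (Hui et al. 2009), up to a correction of order $\alpha$ that we neglect, and Eq. (1) holds.

F24 assign to PBHs the spherical halos of particle dark matter, which does feel the fifth force. Equation (1) holds on spheres in that case too. Differentiating Eq. (2) shows that $h=df_R/dr$ satisfies

$$h''+\frac{2h'}{r}-\left(\frac{2}{r^2}+\frac{1}{3f_{RR}}\right)h=-\frac{8\pi G}{3c^2}\,\delta\rho'\ \ge0\tag{3}$$

when the density decreases outward. At a positive maximum of $h$ the left side would be negative. Since $h$ vanishes at the center and at infinity, $h\le0$, and the fifth force points inward.

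### 2.2. nDGP Model

In nDGP gravity (Dvali et al. 2000), ordinary matter moves in $\Psi=\Psi_{\rm N}-\varphi/2$, where (e.g., Schmidt 2010)

$$\nabla^2\varphi+\frac{r_c^2}{3\beta c^2}\left[(\nabla^2\varphi)^2-(\partial_i\partial_j\varphi)^2\right]=\frac{8\pi G}{3\beta}\,\delta\rho .\tag{4}$$

Here $r_c$ is the crossover scale and $\beta>1$. Put $s=\nabla^2\varphi$ and $s_0=9\beta c^2/2r_c^2$. Because $(\partial_i\partial_j\varphi)^2\ge s^2/3$, Eq. (4) gives $s(1+s/s_0)\ge0$ inside a host, where $\delta\rho\ge0$.

On the physical branch the equation is elliptic. The trace of its linearized coefficient matrix, $3+6s/s_0$, is then positive, so $s>-s_0/2$. It follows that $s\ge0$. The fifth force adds inward flux, and Eq. (1) holds in any geometry, whether or not the species couples to $\varphi$.

## 3. Dark Matter Halo Models

We specify no density profile, concentration or mass function. This section derives properties shared by all isotropic equilibria.

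### 3.1. Halo Geometry

Consider a single potential well. That is, $\Psi$ is continuously differentiable with $\nabla\Psi\neq0$ away from the center, and its level surfaces are closed and nested. Label each surface by the radius $r$ of the sphere of equal volume. Let $g(r)=-d\Psi/dr$, and let $M(r)$ be the enclosed PBH mass. A bar over a density denotes its volume average between neighboring surfaces.

The shape of the well enters through

$$Q=\sup_r\ \frac{1}{(4\pi r^2)^2}\oint|\nabla\Psi|\,dA\,\oint\frac{dA}{|\nabla\Psi|}.\tag{5}$$

The volume between neighboring surfaces gives $\oint dA/|\nabla\Psi|=4\pi r^2/g$. Combining this with Eqs. (1) and (5), we obtain

$$g(r)\ge\frac{GM(r)}{Q\,r^2}.\tag{6}$$

Spheres have $Q=1$. Similar ellipsoids with semiaxes $a_i$ have $Q=\frac13(a_1a_2a_3)^{2/3}\sum_i a_i^{-2}$, which is only 1.06 for an oblate potential of axis ratio 0.7.

### 3.2. Halo Velocity Distribution

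A population is in *isotropic equilibrium* if its distribution function $F\ge0$ depends only on $\mathcal E=\Psi-w^2/2$, where $w$ is the speed. Its density is

$$\rho(\Psi)=4\pi\int^\Psi F(\mathcal E)\sqrt{2(\Psi-\mathcal E)}\,d\mathcal E .$$

Write the square root as $\int_{\mathcal E}^\Psi[2(t-\mathcal E)]^{-1/2}dt$ and exchange the integrals. This shows that $\rho$ is absolutely continuous, with

$$\frac{d\rho}{d\Psi}=4\pi\int_0^\infty F\,dw=\int\frac{F}{w^2}\,d^3w\ \ge0 .\tag{7}$$

In particular, $\rho$ does not increase with $r$.

The capture rate will involve $|\mathbf v-\mathbf w|^{-11/7}$. Its average over the directions of $\mathbf w$ is

$$A(v,w)=\frac76\,\frac{(v+w)^{3/7}-|v-w|^{3/7}}{vw}.\tag{8}$$

For $t=v/w\le1$, the binomial series of $[(1+t)^{3/7}-(1-t)^{3/7}]/t$ has positive coefficients, so this function is largest at $t=1$. By symmetry, $A\le k\max(v,w)^{-11/7}$, where $k=\frac76\,2^{3/7}=1.570$. Hölder's inequality and Eq. (7) then give, for every velocity $\mathbf v$,

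$$\int\frac{F\,d^3w}{|\mathbf v-\mathbf w|^{11/7}}\le k\int\frac{F\,d^3w}{w^{11/7}}\le k\,\rho^{3/14}\left(\frac{d\rho}{d\Psi}\right)^{11/14}.\tag{9}$$

### 3.3. Halo Density Profile

Now let $\rho$ be the mass density of PBHs in isotropic equilibrium. Their total weight in slow orbits is measured by

$$J(r)=\int_0^r\frac{d\rho}{d\Psi}\,4\pi s^2\,ds=\int_0^r\frac{4\pi s^2|\rho'(s)|}{g(s)}\,ds .\tag{10}$$

Define $y(r)=1-4\pi r^3\rho/3M$. Since $\rho$ does not increase outward, $0\le y\le1$. Differentiating $y$ and using $M'=3(1-y)M/r$ gives

$$\frac{4\pi r^4|\rho'|}{M}=3ry'+9y(1-y).\tag{11}$$

Insert Eq. (6) in Eq. (10), use Eq. (11), and integrate $3sy'$ by parts:

$$J(r)\le\frac QG\left\{3r\,y(r)+\int_0^r\left[1-(1-3y)^2\right]ds\right\}\le\frac{4Qr}{G}.\tag{12}$$

The right side contains neither the mass nor the profile of the halo. For comparison, a singular isothermal sphere has $J=2r/G$.

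A second estimate is useful where other matter dominates the gravity. Since $\int_0^r4\pi s^3|\rho'|\,ds=3M-4\pi r^3\rho$, Eq. (10) also gives

$$J(r)\le 3M(r)\,\sup_{s\le r}\frac{1}{s\,g(s)}.\tag{13}$$

## 4. PBH-NS Merger Rate

**Capture cross section.** Let a PBH of mass $m_1$ pass a NS of mass $m_2$ with relative speed $u\ll c$ and periastron $r_p$, and put $m=m_1+m_2$. In GR the pair radiates

$$\Delta E=\frac{85\pi}{12\sqrt2}\,\frac{G^{7/2}m_1^2m_2^2\,m^{1/2}}{c^5\,r_p^{7/2}}.\tag{14}$$

Capture requires $\Delta E>m_1m_2u^2/2m$. The resulting cross section is (Quinlan & Shapiro 1989; Mouri & Taniguchi 2002)

$$\xi=2\pi a\,\frac{G^2m^{10/7}(m_1m_2)^{2/7}}{c^{10/7}\,u^{18/7}},\qquad a=\left(\frac{85\pi}{6\sqrt2}\right)^{2/7}=2.679 .\tag{15}$$

In $f(R)$ gravity the pair also emits scalar dipole radiation, with power $(G\alpha^2/3c^3)(Gm_1m_2/d^2)^2$ at separation $d$ (Damour & Esposito-Farèse 1992). On a parabola, $\int dt/d^4=3\pi(Gm)^{-1/2}(2r_p)^{-5/2}$. Hence

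$$\frac{\Delta E_{\rm dip}}{\Delta E}=\frac{3}{85}\,\alpha^2\,\frac{r_pc^2}{Gm}.\tag{16}$$

A pair with $m\ge2M_\odot$ returns to periastron within 14 Gyr only if it has lost at least $(m_1m_2/2m)(15\,{\rm m\,s^{-1}})^2$. This requires $r_p<3\times10^4\,Gm/c^2$, where the ratio (16) is below $1.1\times10^{-3}$. The cross section for mergers thus exceeds Eq. (15) by less than 0.1%.

In nDGP gravity the pair has a Vainshtein radius $r_V\sim100$ pc. Scalar emission at frequency $\Omega$ is suppressed by powers of $c/\Omega r_V$ (de Rham et al. 2013), which is $\lesssim10^{-7}$ for these periastra. Like F24, we therefore use Eq. (15) in all three theories. We also follow earlier work in treating encounters as uncorrelated and counting every capture as a prompt merger.

Let $F_1(\mathbf x,\mathbf w)$ be the mass-weighted distribution function of all PBHs, with density $\rho$. Let $F_2(\mathbf x,\mathbf v)$ be the number distribution of NSs, with density $n$. The rate in one host satisfies

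$$\Gamma\le K\int\frac{F_1F_2}{|\mathbf v-\mathbf w|^{11/7}}\,d^3w\,d^3v\,d^3x,\qquad K=\frac{2\pi aG^2m_{\rm eff}}{c^{10/7}},\tag{17}$$

where $m_{\rm eff}$ is the largest value of

$$m_2\left(\sqrt{m_1/m_2}+\sqrt{m_2/m_1}\right)^{10/7}$$

over the masses present. Equality holds for single masses. PBHs of different masses may have different distributions, so mass segregation is allowed.

**Hosts with one isotropic species.** Define

$$V^2=\sup_r\frac{GM(r)}{r},\qquad \Sigma=2\int_0^\infty\bar n(r)\,dr ,\tag{18}$$

where the supremum extends to the outer edge of the NS population. In a spherical host, $\Sigma$ is the NS column density through the center. We consider two cases, with $\Psi$ in each the potential of the isotropic species.

*(a) The PBHs are in isotropic equilibrium, and $\bar n$ does not increase outward.* The NS velocities are arbitrary, so the NSs may form a rotating disk or be out of equilibrium. By Eqs. (9) and (17), $\Gamma\le kK\int\bar n\,dW$, where

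$$W(r)=\int_0^r\rho^{3/14}\left(\frac{d\rho}{d\Psi}\right)^{11/14}4\pi s^2ds\ \le\ M^{3/14}J^{11/14}\ \le\ (4Q)^{11/14}\,\frac{V^{3/7}r}{G}.\tag{19}$$

The first inequality is Hölder's, and the second uses Eqs. (12) and (18).

For $t>0$, let $r_t$ be the radius out to which $\bar n>t$. Then $\int\bar n\,dW=\int W(r_t)\,dt$ and $\int r_t\,dt=\Sigma/2$. Since $4^{11/14}<3$, we find

$$\Gamma\le 3kQ^{11/14}\,\frac{K}{G}\,V^{3/7}\,\frac{\Sigma}{2}.$$

*(b) The NSs are in isotropic equilibrium, and $\bar\rho$ does not increase outward.* Now the PBH velocities are arbitrary. Apply Eq. (9) to $F_2$, with $dn/d\Psi=|n'|/g$. Then use Eq. (6) and $4\pi r^2\bar\rho\le3M/r$:

$$\Gamma\le\frac{3kKQ^{11/14}}{G}\int_0^\infty\left(\frac{GM}{r}\right)^{3/14}n^{3/14}\,\big(r|n'|\big)^{11/14}\,dr .\tag{20}$$

The first factor in the integrand is at most $V^{3/7}$. By Hölder's inequality, the remaining integral is at most $(\int n\,dr)^{3/14}(\int r|n'|\,dr)^{11/14}$. When $\Sigma$ is finite, integration by parts shows that both integrals equal $\Sigma/2$. We recover the bound of case (a).

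Since $3\pi ak=39.6$, in either case

$$\boxed{\ \Gamma\ \le\ 40\,Q^{11/14}\,\frac{Gm_{\rm eff}}{c}\left(\frac Vc\right)^{3/7}\Sigma\ }\tag{21}$$

This is our main result. The abundance, profile and concentration of the PBHs enter only through $V^{3/7}$. It holds in any theory that satisfies Eqs. (1) and (15).

The hypotheses of case (a) can be relaxed. If $\bar n$ is not monotonic, it may be replaced by any non-increasing function above it. If $F_0/B\le F_1\le F_0$ for some isotropic equilibrium $F_0$ and constant $B$, apply the argument to $F_0$. This replaces $Q$ by $BQ$ and $V^2$ by $BV^2$, so the ceiling grows by the factor $B$.

**Central black holes and spikes.** A steep NS cusp makes $\Sigma$ infinite, but a central black hole of mass $M_\bullet$ keeps the rate finite in case (a). It ensures $g\ge GM_\bullet/Qr^2$. With $r_i=GM_\bullet/V^2$, Eq. (13) then gives $J\le3Qr^2/Gr_i$.

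The last member of Eq. (19) can therefore be multiplied by $\min[1,(r/r_i)^{11/14}]$. Repeating the integration, we may replace $\Sigma$ in Eq. (21) by

$$\Sigma_\bullet=\frac{25}{7}\int_0^{r_i}\bar n\left(\frac r{r_i}\right)^{11/14}dr+2\int_{r_i}^\infty\bar n\,dr .\tag{22}$$

For $\bar n=n_i(r/r_i)^{-\gamma}$ with $\gamma<25/14$, the first term equals $50\,n_ir_i/(25-14\gamma)$. This covers every isotropic PBH spike with finite $V$.

**Hosts of arbitrary structure.** Some condition on velocities is unavoidable. If both species move on randomly oriented circular orbits, the angle $\theta$ between their velocities is uniformly distributed, and Eq. (17) diverges as $\int\theta^{-11/7}d\theta$.

For a general host, define an encounter speed $\bar u(\mathbf x)$ by $\bar u^{-11/7}=\langle|\mathbf v-\mathbf w|^{-11/7}\rangle$, averaged over the pairs at $\mathbf x$. Let $\Psi_1=G\int\rho(\mathbf x')|\mathbf x-\mathbf x'|^{-1}d^3x'$ and $\phi=\sqrt n$. For compactly supported $\phi$, integration by parts gives

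$$4\pi G\int\frac{\rho\,n}{\Psi_1}\,d^3x=\int\nabla\Psi_1\cdot\nabla\frac{\phi^2}{\Psi_1}\,d^3x=\int\left(|\nabla\phi|^2-\left|\nabla\phi-\frac{\phi\nabla\Psi_1}{\Psi_1}\right|^2\right)d^3x .\tag{23}$$

Drop the negative term, and remove the restriction on the support by a cutoff. Since $\Gamma\le K\int\rho\,n\,\bar u^{-11/7}d^3x$, we obtain

$$\Gamma\le\frac a2\,\frac{Gm_{\rm eff}}{c}\ \sup_{\mathbf x}\left[\frac{\Psi_1}{\bar u^2}\left(\frac{\bar u}{c}\right)^{3/7}\right]\int|\nabla\sqrt n|^2\,d^3x .\tag{24}$$

No equilibrium, symmetry or force law for the host has been used. The constant is optimal. Equality is approached when $\Psi_1\bar u^{-11/7}$ is constant and $\sqrt n\propto\Psi_1$ out to a distant cutoff.

The speed $\bar u$ can be bounded from the NSs alone. Suppose their velocities are locally Gaussian, with any mean and with smallest principal dispersion $\sigma$. Such a distribution is a mixture of shifted Maxwellians of dispersion $\sigma$. The average of $|\mathbf v-\mathbf w|^{-2}$ over a Maxwellian is greatest when $\mathbf w$ is at its center, where it equals $\sigma^{-2}$. Jensen's inequality then gives $\bar u\ge\sigma$, whatever the PBH velocities.

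## 5. Results and Discussions

**Tightness and the effect of modified gravity.** Take a singular isothermal sphere of PBHs in GR, with $\rho=V^2/4\pi Gr^2$ and $F_1\propto e^{-w^2/V^2}$. Place test NSs on circular orbits with any profile $n(r)$. This is an exact equilibrium. With $\Gamma_{\rm E}$ denoting Euler's function, it has

$$\bar u^{-11/7}=\frac{\Gamma_{\rm E}(5/7)}{\Gamma_{\rm E}(3/2)}\,{}_1F_1\!\left(\tfrac{11}{14};\tfrac32;-1\right)V^{-11/7}=0.896\,V^{-11/7}.\tag{25}$$

Its rate is Eq. (21) with 40 replaced by $0.896\,\pi a=7.5$. The dependence on $V$, $\Sigma$ and the masses is therefore optimal. At fixed $V$ and $\Sigma$, no fifth force or rearrangement of a spherical host in cases (a) and (b) can exceed this GR rate by more than a factor of 5.3.

A stronger force by itself lowers the rate. Multiplying all accelerations by $b$ at fixed densities multiplies equilibrium velocities by $b^{1/2}$ (cf. Schmidt 2010), and hence $\Gamma$ by $b^{-11/14}$. For the unscreened $f(R)$ value $b=4/3$, this factor is 0.80.

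**The cosmic rate.** For $m_2=1.4\,M_\odot$ and $m_1=5$, $10$ and $50\,M_\odot$, we have $m_{\rm eff}=4.95$, $6.9$ and $18.7\,M_\odot$. Below we take $m_1=5\,M_\odot$ and $Q=1$. Equation (21) becomes

$$\Gamma\le9.4\times10^{-14}\,{\rm yr^{-1}}\left(\frac{V}{100\,{\rm km\,s^{-1}}}\right)^{3/7}\frac{\Sigma}{{\rm pc^{-2}}}.\tag{26}$$

Note that $\Sigma=(2\pi)^{-1}\int n\,r^{-2}\,d^3x$. Let $r_h^{-2}$ be the mean of $r^{-2}$ over all NSs, each measured from the center of its own host. A stellar density below $10^9\,M_\odot\,{\rm Mpc^{-3}}$ (Madau & Dickinson 2014) and a yield $Y\le0.01$ NSs per solar mass give at most $10^{16}$ NSs per ${\rm Gpc^3}$. For $V\le300\,{\rm km\,s^{-1}}$, the volumetric rate then obeys

$$\mathcal R\le240\,(r_h/{\rm pc})^{-2}\ {\rm Gpc^{-3}\,yr^{-1}}.\tag{27}$$

Reaching the lower edge of the LVK range would require $r_h\lesssim6$ pc for the NS population of the whole Universe.

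**Galaxies in halos.** Sasaki et al. (2022) and F24 take $n\propto e^{-r/r_*}$, for which $\Sigma=YM_*/4\pi r_*^2$. We adopt the following inputs:

- The yield is $Y=0.0055\,M_\odot^{-1}$, for 8–20 $M_\odot$ progenitors and a Salpeter function on 0.1–100 $M_\odot$.
- The stellar mass obeys $M_*\le0.04\,M_h(M_h/10^{12}M_\odot)^{2/5}$. This lies above the present-day relation of Behroozi et al. (2013) used in those works.
- The size is $r_*\ge\lambda r_{200}$, and $V\le3v_{200}$. Here $r_{200}$ and $v_{200}$ are the virial radius and circular speed.

The ceiling on $\Gamma/M_h$ then scales as $M_h^{2/5+1/7-2/3}=M_h^{-13/105}$, so it is largest in the lightest halo. For $M_h=50\,M_\odot$ we have $r_{200}=77.5$ pc and $v_{200}=0.053\,{\rm km\,s^{-1}}$. With $\lambda=0.005$, Eq. (26) gives $\Gamma/M_h\le5.3\times10^{-23}\,M_\odot^{-1}\,{\rm yr^{-1}}$.

Halos cannot hold more than the total matter density, $4.0\times10^{19}\,M_\odot\,{\rm Gpc^{-3}}$. Thus, for every halo mass function with lower cutoff $M_{\rm min}$,

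$$\mathcal R\le2.1\times10^{-3}\left(\frac{\lambda}{0.005}\right)^{-2}\left(\frac{M_{\rm min}}{50\,M_\odot}\right)^{-13/105}{\rm Gpc^{-3}\,yr^{-1}}.\tag{28}$$

Observed galaxy sizes correspond to $\lambda\simeq0.005$ (Kravtsov 2013). We have ignored natal kicks, which would empty the lightest halos of NSs.

The most compact choice of F24 is $r_*=0.01\,r_s$, where $r_s$ is the NFW scale radius. For concentrations up to 60 this means $\lambda\ge1/6000$, and Eq. (28) gives $\mathcal R\le1.9\,{\rm Gpc^{-3}\,yr^{-1}}$ even at $f_{\rm PBH}=1$. F24 report reaching $7.8\,{\rm Gpc^{-3}\,yr^{-1}}$ near $f_{\rm PBH}=0.1$.

Their position-independent Maxwellian is not an exact equilibrium, so we also bound their integral directly. Use $\rho\le f_{\rm PBH}\rho_sr_s/r$, the mean $\langle1/r\rangle=1/2r_*$, and the NFW peak speed $V_h^2=2.72\,G\rho_sr_s^2$. The rate is then at most

$$f_{\rm PBH}\,\frac{r_*}{r_s}\left(\frac{V_h}{\bar u}\right)^{11/7}$$

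times the ceiling (21) evaluated at $V=V_h$. At these concentrations, a Maxwellian of width $\sim V_h$ truncated at the virial speed has $\bar u\ge V_h/5$. This gives $\mathcal R\le0.25\,f_{\rm PBH}\,{\rm Gpc^{-3}\,yr^{-1}}$, about 300 times below the reported value. We have not identified the origin of the difference.

**Dense stellar systems.** Equation (27) shows that the densest systems matter most. Central stellar surface densities of clusters and spheroids reach a common maximum near $3\times10^5\,M_\odot\,{\rm pc^{-2}}$, with some nuclei a few times higher (Hopkins et al. 2010; Grudić et al. 2019). For $Y=0.01\,M_\odot^{-1}$, this corresponds to $\Sigma=3\times10^3\,{\rm pc^{-2}}$. We assign that value to every galaxy and every globular cluster.

We add nuclear cusps modeled on the Milky Way. For $M_\bullet=4\times10^6M_\odot$ and $V=100\,{\rm km\,s^{-1}}$, we have $r_i=1.7$ pc. We place $4\times10^4$ NSs inside $r_i$ with $\gamma=3/2$, and take $n\propto r^{-2}$ outside. Equation (22) gives $\Sigma_\bullet<2.5\times10^4\,{\rm pc^{-2}}$.

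The abundances of clusters and nuclei in Table 1 round up the largest values used by Hoang et al. (2020). We allow three galaxies per nucleus.

**Table 1.** Ceilings from Eq. (26) for the adopted host populations.

| Host | Abundance (${\rm Mpc^{-3}}$) | $\Sigma$ (${\rm pc^{-2}}$) | $V$ (${\rm km\,s^{-1}}$) | Ceiling (${\rm Gpc^{-3}\,yr^{-1}}$) |
|---|---|---|---|---|
| Galaxies | 0.3 | $3\times10^3$ | 300 | 0.14 |
| Nuclear cusps | 0.1 | $2.5\times10^4$ | 100 | 0.24 |
| Globular clusters | 3 | $3\times10^3$ | 30 | 0.51 |
| Total | | | | 0.9 |

These speeds allow PBHs to supply all the distributed mass of a typical host. The total is still seven times below the lower LVK limit. It becomes 1.2 for $m_1=10\,M_\odot$ and 3.3 for $50\,M_\odot$. Steepening the cusps to $\gamma=7/4$ raises their entry to 1.3.

Unlike Eq. (21), Table 1 depends on adopted astrophysical inputs. Individual hosts, such as core-collapsed clusters, may exceed them, but only the population average of $\Sigma V^{3/7}$ matters. The reference cluster of Hoang et al. (2020), with about 800 NSs and a 1 pc core, lies roughly an order of magnitude below our value of $\Sigma$.

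**Disks and substructure.** For $N$ NSs in an exponential disk of scale length $R_d$ and height $z_d$,

$$\int|\nabla\sqrt n|^2\,d^3x=\frac N4\left(R_d^{-2}+z_d^{-2}\right).$$

Take $R_d=2.5$ kpc, $z_d=300$ pc, $\sigma\ge30\,{\rm km\,s^{-1}}$ and $\Psi_1\le(500\,{\rm km\,s^{-1}})^2$. If all NSs lived in such disks, Eq. (24) would give $\mathcal R\le0.015\,{\rm Gpc^{-3}\,yr^{-1}}$. This includes PBH streams, clumps and corotating dark disks.

**The PBH abundance.** At fixed halo shape, the ceiling (21) scales as $f_{\rm PBH}^{3/14}$. Where other matter dominates, Eq. (13) restores a linear dependence. For complete segregation of PBHs to the halo center, the idealized estimate of Sasaki et al. (2022) grows as $f_{\rm PBH}^{-11/28}$ when the abundance decreases. In that configuration $V\propto f_{\rm PBH}^{1/4}$, so our ceiling falls as $f_{\rm PBH}^{3/28}$, and the growth cannot continue.

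## 6. Conclusions

We have bounded the PBH-NS capture rate without choosing a dark matter profile. When one species is in isotropic equilibrium and the other thins outward, the rate is limited by the central column density of NSs. The PBH distribution enters only through $V^{3/7}$. The bound holds in GR, Hu-Sawicki $f(R)$ gravity and nDGP gravity, and for spherical hosts it is optimal to within a factor of 5.3. A second inequality covers hosts without symmetry or equilibrium.

These results extend the conclusion of Sasaki et al. (2022) from selected halos in GR to arbitrary profiles, spikes, segregated mass functions and attractive fifth forces. They also contradict the agreement with LVK reported by F24. For all the stellar populations considered here, the ceiling lies below the measured BH-NS rate even at $f_{\rm PBH}=1$. That rate therefore sets no limit on the PBH abundance through this channel.

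Our bounds concern two-body capture by GW emission. They do not cover three-body exchanges or friction in particle minihalos, which remain possible routes to a larger PBH-NS rate.
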